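\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ta}{\tilde a}

\title[Existence of determinantal point processes]{The existence problem for determinantal point processes with non-Hermitian correlation kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a kernel $K(x,y)$ admissible if the determinants $\det[K(x_i,x_j)]$ are the correlation functions of a point process. Admissible Hermitian kernels are described by the Macchi--Soshnikov theorem, and admissible $J$-Hermitian kernels by a theorem of Lytvynov. We prove that without symmetry there is no effective criterion, even for translation-invariant kernels on $\Z$: no algorithm decides, given a rational function $f$ with integer coefficients, whether the kernel $\hat f(x-y)$ is admissible. The kernels we construct are real. For the remaining kernels we give a criterion under a nondegeneracy assumption. Let $K$ be continuous, irreducible, without rank-one cuts and without zeros on the diagonal. If $K$ is not gauge equivalent to a real kernel, then it is admissible if and only if it is gauge equivalent to a $J$-Hermitian kernel satisfying Lytvynov's condition.
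\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Hermitian and $J$-Hermitian kernels}

Let $X$ be a locally compact Polish space, and let $m$ be a Radon measure on $X$ which charges every nonempty open set. On a discrete space we take the counting measure. A point process on $X$ is determinantal with correlation kernel $K(x,y)$ if its correlation functions with respect to $m$ are
\[
k^{(n)}(x_1,\dots,x_n)=\det[K(x_i,x_j)]_{i,j=1}^n,\qquad n\ge1 .
\]
We call a kernel \emph{admissible} if such a process exists. The basic existence result is the following \cite{Macchi,Sosh,ST}.

\begin{theorem}[Macchi--Soshnikov]
The kernel of a self-adjoint, locally trace-class operator $K$ on $L^2(X,m)$ is admissible if and only if $0\le K\le1$.
\end{theorem}

For example, let $X=\Z$ and let $f$ be a bounded function on the unit circle with Fourier coefficients $\hat f(k)$. Put
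\[
K_f(x,y):=\hat f(x-y),\qquad x,y\in\Z .
\]
If $f$ is real-valued, then $K_f$ is admissible exactly when $0\le f\le1$. The resulting stationary processes are studied in \cite{LS}.

Now let $X=X_1\sqcup X_2$, and let $P_i$ be the projection onto $L^2(X_i,m)$. A kernel is \emph{$J$-Hermitian} if $K(x,y)=\pm\overline{K(y,x)}$, with the plus sign when $x,y$ lie in the same part and the minus sign otherwise. Such kernels arise in the work of Borodin and Olshanski \cite{BO}. Set $\widehat K:=KP_1+(1-K)P_2$. Answering a question of Olshanski, Lytvynov proved the following \cite[Theorems 2 and 3]{Lyt}.

\begin{theorem}[Lytvynov]\label{t:lyt}
Let $K$ be a bounded operator with a $J$-Hermitian kernel. Assume that the blocks $P_iKP_i$ are nonnegative and locally trace-class, and that $P_2KP_1$ is locally Hilbert--Schmidt. Assume that the kernel is nonnegative definite on each $X_i$ and that its diagonal computes the local traces of $P_iKP_i$. Then $K$ is admissible if and only if $0\le\widehat K\le1$.
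\end{theorem}

\subsection{Kernels without symmetry}

Many determinantal processes come with kernels having neither symmetry; see the survey \cite{Bor}. Translation-invariant examples include renewal processes \cite{Sosh} and stationary one-dependent processes on $\Z$ \cite{BDF}.

On a finite set, admissibility amounts to finitely many inequalities. Poinas \cite{Poinas} gives several equivalent forms of them, based on the theory of matrices with nonnegative principal minors. Testing positivity of all principal minors of a finite matrix is co-NP-complete \cite{Coxson}. These results do not say whether a highly structured kernel on an infinite set, such as $K_f$, can be tested by looking at its symbol.

We will need some terminology. Kernels $K$ and $K'$ are \emph{gauge equivalent} if $K'(x,y)=h(x)K(x,y)/h(y)$ for a nowhere vanishing function $h$. They then have the same principal minors. A kernel is \emph{irreducible} if there is no partition $X=A\sqcup B$ into nonempty sets with $K=0$ on $A\times B$. A \emph{cut} is a partition with $|A|,|B|\ge2$ such that $K$ has rank at most one on both $A\times B$ and $B\times A$. An irreducible kernel without cuts will be called \emph{prime}. We write $K_S$ for the restriction of $K$ to $S\times S$.

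\subsection{Formulation of the problem and the main results}

Theorem~\ref{t:lyt} extends the Macchi--Soshnikov theorem by one step. We ask how far the extension can go: \emph{is there a criterion of admissibility which assumes no symmetry?} For a rational symbol $f$, the condition $0\le f\le1$ can be checked by a finite computation. We show that no condition with this property works in general.

\medskip
\noindent\emph{Main result.} There is no algorithm which, given a rational function $f$ with integer coefficients and without poles on the unit circle, decides whether $K_f$ is the correlation kernel of a point process on $\Z$.
\medskip

This is Theorem~\ref{t:main}. It concerns scalar, translation-invariant, exponentially decaying kernels in one dimension, so it rules out an effective criterion for every larger class as well.

The kernels in the proof are real. Our second result, Theorem~\ref{t:complex}, explains why. A continuous prime admissible kernel without zeros on the diagonal is gauge equivalent either to a real kernel or to a $J$-Hermitian one. In the second case Theorem~\ref{t:lyt} is a complete criterion.

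We reduce from the emptiness problem for probabilistic automata \cite{NH,Rote}. This problem underlies the undecidability theorem of Blondel and Tsitsiklis for matrix products \cite{BT}. Related undecidability results concern positivity of matrix product operators \cite{KGE} and stationarity of signed Hawkes processes \cite{BK}. In those problems the input consists of arbitrary matrices. Here there is a single Toeplitz matrix. Entries introduced to carry out a computation on a sparse set of sites act on every other set too, and the minors on all these sets must remain nonnegative. Most of the proof deals with this difficulty.

Theorem~\ref{t:complex} rests on Loewy's theorem on matrices with equal principal minors \cite{Loewy}, which we extend to infinite sets. Earlier extensions treat symmetric kernels \cite{Stevens} and kernels whose off-diagonal $2\times2$ minors do not vanish \cite{Man}. For finite matrices with cuts, see \cite{CGGR}.

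The paper is organized as follows. In Section~\ref{s:aux} we study an auxiliary Toeplitz matrix and a set function $\alpha(P)$ attached to it. In Section~\ref{s:L} we construct a Toeplitz matrix whose principal minors are all nonnegative exactly when $\sup_P\alpha(P)$ does not exceed a prescribed number. In Section~\ref{s:code} we encode an undecidable problem in this inequality. Section~\ref{s:loewy} contains the extension of Loewy's theorem. The main results are stated and proved in Section~\ref{s:main}.

\section{An auxiliary Toeplitz matrix}\label{s:aux}

In Sections \ref{s:aux}--\ref{s:code}, $r>0$ is a sufficiently small rational number, fixed once and for all, and $b:=1/r$. The letter $C$ and the constants in $O(\cdot)$ are absolute; in particular, they do not depend on $r$. Unit vectors are denoted by $\delta_s$, and $\one$ is the vector of ones.

A finitely supported real sequence $G=(G_k)_{k\ge1}$ is called \emph{small} if $\sum_k|G_k|b^{3k}\le r^3$. For a small $G$, define a Toeplitz matrix $T$ on $\Z$ by
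\begin{gather*}
T(n,n-k)=-G_k\quad(k\ge1),\qquad T(n,n)=T(n,n+1)=1,\\
T(n,n+2)=1-b,\qquad T(n,n+k)=-b\quad(k\ge3).
\end{gather*}
On each residue class modulo $3$ we define a gauge equivalent copy of $T$:
\[
A(s,s+3k):=r^{3k}\,T(0,k),\qquad k\in\Z .
\]
The off-diagonal entries in a row or column of $A$ have absolute sum $O(r^3)$. Hence, for a finite subset $\Pi$ of a residue class,
\begin{equation}\label{e:Ainv}
\det A_\Pi>0,\qquad A_\Pi^{-1}=1+O(r^3)\quad\text{in the $\ell^1$ and $\ell^\infty$ operator norms}.
\end{equation}

Let $\PP$ be the family of finite subsets of $\{0,1,2,\dots\}$ which contain $0$. For $P\in\PP$, let $a$ solve $T_P^\top a=\one$, and put
\[
\alpha(P):=a_0 .
\]
For any vector $a$ on $P$, extended by zero, we write
\[
B_n:=r+\sum_{n'\le n}a_{n'},\qquad \eta_n:=\sum_{k\ge1}G_ka_{n+k},\qquad \ta_n:=1-\sum_{n'\ne n}a_{n'}T(n',n).
\]
We denote the final value of $B_n$ by $B_\infty$. The definition of $T$ gives
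\begin{equation}\label{e:ta}
\ta_n=bB_{n-2}+B_{n-3}-B_{n-1}+\eta_n .
\end{equation}
If $T_P^\top a=\one+c$, then $a_n=\ta_n+c_n$ on $P$. Therefore
\begin{equation}\label{e:rec}
B_n=bB_{n-2}+B_{n-3}+\eta_n+c_n\quad(n\in P),\qquad B_n=B_{n-1}\quad(n\notin P).
\end{equation}

\begin{lemma}\label{l:B}
Let $P\in\PP$ and $T_P^\top a=\one+c$, where $|c_0|,|c_1|\le1/10$ and $c_n=0$ for $n\ge2$. Then:
\begin{enumerate}
\item[(i)] $B_n>0$, and $B_{n'}\ge\frac23B_n$ for $n'\ge n$.
\item[(ii)] $B_n\le5bB_{n-1}$ and $|\eta_n|\le r^3B_{n-1}$ for $n\ge0$, and $B_\infty\le r(2b)^{|P|}$.
\item[(iii)] $B_n\ge\frac b2B_{n-2}$ for $n\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_n:=\max(|B_n|,|B_{n-1}|,|B_{n-2}|)$. Clearly $V_n\le V_{n-1}$ for $n\notin P$. We show that $V_n\le2bV_{n-1}$ by downward induction. If this holds for all larger indices, then
\[
|\eta_n|\le\sum_k|G_k|\,2(2b)^kV_n\le4r^5V_n .
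\]
Also $|c_n|\le bV_{n-1}/10$, since $V_{-1},V_0\ge r$. The bound now follows from \eqref{e:rec}. It gives the last assertion of (ii), and $|\eta_n|\le8r^4V_{n-1}$.

Next we show by upward induction that $B_n>0$ and $\rho_n:=B_{n-1}/B_n\le3/2$. Suppose this holds below $n$. Then $V_k\le\frac94B_k$ and $B_k\le5bB_{k-1}$ for $k<n$. So for $k\in P$ with $k\le n$,
\[
B_k=1+c_k+O(r)\quad(k=0,1),\qquad B_k=(bB_{k-2}+B_{k-3})(1+O(r^4))\quad(k\ge2).
\]
This gives $B_n>0$ and (iii). It also gives $\rho_n\le3/2$ if $n\le2$, or $n\notin P$, or $n-1\notin P$.

In the remaining case, $\rho_n$ is $1+O(r^4)$ times the weighted mean of $\rho_{n-2}$ and $\rho_{n-3}$ with weights $bB_{n-2}$ and $B_{n-3}$. After normalization, both weights are at least $r^2/6$. One of the two ratios is at most $1$: either $n-2\notin P$ and $\rho_{n-2}=1$, or $\rho_{n-2}\rho_{n-3}\le2/b$ by (iii). Hence $\rho_n\le(\frac32-\frac{r^2}{12})(1+O(r^4))\le\frac32$.

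This completes the induction and proves (ii). Finally, (i) follows by induction on $n'$, using $\rho_{n+1}\le3/2$ for $n'=n+1$ and (iii) for $n'\ge n+2$.
\end{proof}

Let $\Pi$ be a finite subset of a residue class, with least point $t$ and greatest point $e$. Define vectors on $\Pi$ by $u_s:=r^{e-s}$ and $v_s:=r^{s-t}$, and put
\[
\alpha(\Pi):=v^\top A_\Pi^{-1}\delta_t,\qquad \tau(\Pi):=r^{e-t+1}+v^\top A_\Pi^{-1}u .
\]
Let $P=(\Pi-t)/3\in\PP$. Undoing the gauge transformation, we get $\alpha(\Pi)=\alpha(P)$ and $\tau(\Pi)=r^{e-t}B_\infty$, where $B$ is computed with $c=0$. By \eqref{e:Ainv}, $\alpha(\Pi)=1+O(r^3)$.

\begin{proposition}\label{p:block}
Write $\tau=\tau(\Pi)$.
\begin{enumerate}
\item[(i)] $\tau\ge r^{e-t}/2$. If $|\Pi|=1$, then $\tau=1+r$. If $|\Pi|\ge2$, then $|\Pi|\tau\le8r^2$.
\item[(ii)] Let $w^\top$ be one of the rows $v^\top A_\Pi^{-1}$, $\delta_t^\top A_\Pi^{-1}$ or, if $t+3\in\Pi$, $r^3\delta_{t+3}^\top A_\Pi^{-1}$. Then $\|w\|_1\le2$, $|w\cdot u|\le C\tau$ and $|w_s|\le C\tau r^{s-e}$.
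\item[(iii)] $\delta_e^\top A_\Pi^{-1}u=\alpha(-\Pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from $\frac12\le B_\infty\le r(2b)^{|\Pi|}$ and $e-t\ge3(|\Pi|-1)$.

In (ii), $w_{t+3n}=r^{3n}a'_n$, where $T_P^\top a'$ equals $\one$, $\delta_0$ or $\delta_1$, respectively. In the first case, the partial sums of $a'$ are $O(B_\infty)$ by Lemma~\ref{l:B}(i). In the other cases, apply Lemma~\ref{l:B} with $c=\pm\delta_0/10$ or $c=\pm\delta_1/10$. Positivity for both signs bounds the $n$th partial sum of $a'$ in absolute value by $10B_n\le15B_\infty$. This gives the last two estimates, and \eqref{e:Ainv} gives the first.

Part (iii) holds because the reflection $s\mapsto-s$ transposes a Toeplitz matrix.
\end{proof}

\section{A Toeplitz matrix with nonnegative principal minors}\label{s:L}

Let $G$ be small, let $|\alpha_0-1|\le r^3$, and put $\lambda:=\alpha_0^{-2}$. Let $\chi_3:=r^2+r^3$, $\chi_6:=r^6$, and $\chi_k:=0$ otherwise. Define $L(s,t):=\ell(s-t)$ on $\Z$, where $\ell(0):=1$ and, for $k\ge1$,
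\begin{equation}\label{e:L}
\ell(-k):=-r^{k-1}+\chi_k,\qquad
\ell(k):=\begin{cases}
-\lambda,&k=1,\\
0,&k\equiv1,\ k>1,\\
2,&k\equiv2,\\
-G_{k/3}\,b^k,&k\equiv0.
\end{cases}
\end{equation}
All congruences in this section are modulo $3$. On each residue class, $L$ coincides with $A$. All entries of $L$ are bounded by $2$ in absolute value.

\begin{proposition}\label{p:L}
All principal minors of $L$ are nonnegative if and only if $\alpha(P)\le\alpha_0$ for every $P\in\PP$.
\end{proposition}

The mechanism is as follows. The minor on two adjacent sites is $1-\lambda$, which is almost zero. If the sites to the left of such a pair lie in one residue class and those to the right in the next, the sign of the minor is decided by $\alpha$. We will show that every other arrangement is harmless, thanks to the entries $\ell(k)=2$.

Fix a finite nonempty set $S\subset\Z$. Split it into \emph{blocks} $\Pi_1<\dots<\Pi_n$, the maximal groups of consecutive points of $S$ lying in one residue class. Let $t_j$ and $e_j$ be the least and greatest points of $\Pi_j$, and let $\tau_j:=\tau(\Pi_j)$. Consider a vector $x\in\R^S$, extended by zero, and a number $z_n$ such that
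\begin{equation}\label{e:sys}
(L_Sx)_s=r^{e_n-s}z_n,\qquad s\in S .
\end{equation}
Put
\[
y_j:=\sum_{s\ge t_j}r^{s-t_j}x_s+r^{e_n-t_j+1}z_n,\qquad z_{j}:=r^{t_{j+1}-e_j-1}y_{j+1}\quad(j<n).
\]
On the block $\Pi_j$, with the vectors $u,v$ of that block, \eqref{e:sys} reads
\begin{equation}\label{e:blk}
A_{\Pi_j}x=z_ju-\phi-\xi,\qquad \phi_s:=\sum_{s'<t_j}L(s,s')x_{s'},\qquad \xi_s:=\sum_{s'>e_j}\chi_{s'-s}\,x_{s'} .
\end{equation}
Since $y_j=v\cdot x+r^{e_j-t_j+1}z_j$, we get
\begin{equation}\label{e:flux}
\tau_jz_j=y_j+v^\top A_{\Pi_j}^{-1}(\phi+\xi).
\end{equation}
If $\xi$ were absent, these equations would determine $x$ from $y_1$, block by block. To control $\xi$ we introduce
\begin{gather*}
M_j:=\sum_{s\le e_j}|x_s|,\qquad N_j:=|y_j|+M_{j-1},\qquad \omega_j:=r^2|x_{e_j+3}|+r^5|x_{e_j+6}|,\\
\varepsilon_j:=r^{t_{j+1}-e_j}N_{j+1}\quad(j<n),\qquad \varepsilon_n:=0,
\end{gather*}
with $M_0:=0$. Directly from the definitions,
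\begin{equation}\label{e:triv}
|\phi_s|\le2M_{j-1},\qquad \sum_{s\in\Pi_j} r^{s-e_j}|\xi_s|\le3\omega_j,\qquad \varepsilon_j\le r(|z_j|+M_j).
\end{equation}
In particular, $|w\cdot\xi|\le C\tau_j\omega_j$ for each row $w$ in Proposition~\ref{p:block}(ii).

\begin{lemma}\label{l:apriori}
For every $j$,
\[
\tau_j(|z_j|+M_j)\le CN_j,\qquad \omega_j\le C\varepsilon_j .
\]
If $t_j=e_{j-1}+1$, then $\omega_{j-1}\le C\tau_j\varepsilon_j$. The same estimates hold if $\phi$ and $\xi$ are multiplied by $\sigma\in[0,1]$ in \eqref{e:blk}.
\end{lemma}

\begin{proof}
We prove by downward induction that, for a suitable absolute constant $C_1$,
\begin{equation}\label{e:star}
|x_{t_j}|+r^3|x_{t_j+3}|\,1_{\{t_j+3\in\Pi_j\}}\le C_1N_j,\qquad r^{t_{j+1}}N_{j+1}\le C_1r^{t_j+1}N_j .
\end{equation}
The second inequality is omitted for $j=n$.

Assume \eqref{e:star} for all larger indices. If $e_j+3$ or $e_j+6$ belongs to $S$, it equals $t_i$ or $t_i+3$ and lies in $\Pi_i$, for some $i\ge j+2$. So $\omega_j=0$ for $j\ge n-1$. For smaller $j$, since $C_1r\le1$,
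\begin{equation}\label{e:omega}
\omega_j\le2C_1r^{t_{j+2}-e_j-1}N_{j+2}\le2C_1^2\varepsilon_j\le2C_1^2r(|z_j|+M_j).
\end{equation}
From \eqref{e:flux} and \eqref{e:blk} we obtain
\[
\tau_j|z_j|\le CN_j+C\tau_j\omega_j,\qquad M_j\le C\bigl(|z_j|+|\Pi_j|M_{j-1}+\omega_j\bigr).
\]
Recall that $|\Pi_j|\tau_j\le2$. For small $r$, the terms with $\omega_j$ are absorbed by \eqref{e:omega}. Hence $\tau_j(|z_j|+M_j+\omega_j)\le CN_j$, with $C$ independent of $C_1$.

Multiplying \eqref{e:blk} by the last two rows of Proposition~\ref{p:block}(ii) gives the first inequality in \eqref{e:star}. The second follows from $r^{t_{j+1}-e_j-1}N_{j+1}\le|z_j|+M_j$ and $r^{e_j-t_j}\le2\tau_j$. Thus the induction closes if $C_1$ is large enough.

Finally, if $t_j=e_{j-1}+1$, the first inequality in \eqref{e:omega} gives $\omega_{j-1}\le Cr^{e_j-t_j}\varepsilon_j\le2C\tau_j\varepsilon_j$. The factor $\sigma$ affects none of these estimates.
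\end{proof}

\begin{lemma}\label{l:sign}
The system \eqref{e:sys} has a unique solution with $y_1=1$. For this solution, $\det L_S$ is a positive multiple of $z_n$.
\end{lemma}

\begin{proof}
Let $L^\sigma_S$ be the matrix obtained by inserting the factor $\sigma$ in front of $\phi$ and $\xi$. Together with $y_1=1$, the equations form a square linear system for $(x,z_n)$. Let $D(\sigma)$ be its determinant, with the equation $y_1=1$ written last.

If $y_1=0$, then $N_1=0$, and Lemma~\ref{l:apriori} gives successively $z_j=M_j=0$ for all $j$. So $D(\sigma)\ne0$ on $[0,1]$. By Cramer's rule, $\det L_S^\sigma=D(\sigma)z_n$.

For $\sigma=0$ the matrix is block triangular, so its determinant is positive by \eqref{e:Ainv}. In that case $\tau_jz_j=y_j$ for all $j$, so $z_n>0$. Hence $D(0)>0$, and $D(1)>0$ by continuity.
\end{proof}

\begin{lemma}\label{l:pos}
Assume that $\alpha(P)\le\alpha_0$ for all $P\in\PP$. Then the solution with $y_1=1$ has $z_n\ge0$.
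\end{lemma}

\begin{proof}
In this proof $o(1)$ stands for $O(\sqrt r)$. For a given $j$ and $i=0,1,2$, let
\[
m_i:=\sum_{s\le e_j,\ s\equiv e_j-i}|x_s|,\qquad Y_i:=\sum_{s\le e_j,\ s\equiv e_j-i}x_s,\qquad U:=m_1+m_2 .
\]
Let $\nu_j:=\sum_{s\le e_j}\max(-x_s,0)$.

\smallskip
(1) \emph{An identity at the end of a block.} Write $e=e_j$ and $Q:=\{s\in S:s\le e,\ s\equiv e\}$. In the equations \eqref{e:sys} with $s\in Q$, consider the terms coming from the other residue classes up to $e$. Their sum is at most $2U$ in absolute value, and for $s=e$ it equals $-\lambda x_{e-1}+2Y_2$. The points beyond $e$, together with the right-hand side, contribute $r^{e-s}z_j$ and an error of $\ell^1$ norm $O(\omega_j)$. Apply the row $\delta_e^\top A_Q^{-1}$. By \eqref{e:Ainv} and Proposition~\ref{p:block}(iii),
\begin{equation}\label{e:end}
x_e=\beta z_j+\lambda x_{e-1}-2Y_2+O(r^3U+\omega_j),\qquad \beta:=\alpha(-Q)\le\alpha_0 .
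\end{equation}
Together with Lemma~\ref{l:apriori} and \eqref{e:triv}, this yields
\begin{equation}\label{e:zb}
|z_j|\le(2+O(r))M_j,\qquad \varepsilon_j=O(r)M_j,\qquad z_j\le m_0+2m_2+\nu_j+O(r)M_j .
\end{equation}

\smallskip
(2) \emph{The induction hypothesis.} We prove the following for $j=1,\dots,n$:
\begin{gather}
z_j\ge-C\varepsilon_j,\tag{I}\\
z_j+m_0\ge0.2M_j,\qquad z_j+m_1\ge0.3M_j,\qquad m_0+m_1\ge0.1M_j,\tag{II}\\
\nu_j\le\sqrt r\,M_j.\tag{III}
\end{gather}
Since $\varepsilon_n=0$, the lemma follows from (I).

We note two consequences. First, (I) gives $y_{j+1}\ge-CrN_{j+1}$. Second, (II), (III) and \eqref{e:zb} give $m_0+m_2\ge0.09M_j$. Hence
\begin{equation}\label{e:bal}
\text{any two residue classes, one of which contains $e_j$, carry mass at least $0.09M_j$.}
\end{equation}

In the induction step, the letters $z,M,m_i,Y_i,U,e$ refer to the index $j-1$, and primed letters refer to $j$. For $j=1$ we set $z=M=m_i=Y_i=0$. We also write $t,y,N,\tau,\Pi$ for $t_j,y_j,N_j,\tau_j,\Pi_j$. By \eqref{e:L}, for $s\in\Pi$,
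\begin{equation}\label{e:phi}
\phi_s=2Y-\lambda x_{t-1}1_{\{s=t\}}+O(r^3m_*),
\end{equation}
where $Y$ is the sum of $x_{s'}$ over $s'<t$, $s'\equiv t-2$, and $m_*$ is the sum of $|x_{s'}|$ over $s'<t$, $s'\equiv t$. We will use the elementary implication
\begin{equation}\label{e:elem}
p,q\ge0,\quad p+q\ge\kappa M\quad\Longrightarrow\quad p+q\ge\frac\kappa{1+\kappa}(M+q).
\end{equation}

\smallskip
(3) \emph{The case $j=1$ or $t>e+1$.} Here $x_{t-1}=0$, and $Y$ is $Y_0$ or $Y_1$. So $Y\ge\min(m_0,m_1)-o(1)M$. By Lemma~\ref{l:apriori}, $\tau\varepsilon'=O(r)N$. Since $y\ge-CrN$, and $z$ is $y$ times a number in $[0,r]$, both $y\ge|y|-O(r)N$ and $y\ge3z-O(r)N$ hold. Now \eqref{e:flux} and (II) give
\[
\tau z'=y+2Y+O(r)N\ge\tfrac13|y|+2\bigl(z+\min(m_0,m_1)\bigr)-o(1)N\ge\bigl(\tfrac13-o(1)\bigr)N .
\]
This proves (I).

Suppose $|\Pi|=1$. Then $x_t=y-rz'=y+O(r)N$, so $M'=(1+O(r))N$. The first two inequalities in (II) follow. Moreover,
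\[
m_0'+m_1'\ge|y|+\min(m_0,m_1)-O(r)N\ge\bigl(\tfrac16-o(1)\bigr)M',
\]
by \eqref{e:elem} and $|y|\ge z$.

Suppose $|\Pi|\ge2$. Then $|\Pi|N=O(r^2)z'$ by Proposition~\ref{p:block}(i). By \eqref{e:blk}, the restriction of $x$ to $\Pi$ is $z'\delta_{e'}$, up to an error of $\ell^1$ norm $O(r)z'$. So $m_0'$ and $M'$ both equal $(1+O(r))z'$, and (II) holds.

\smallskip
(4) \emph{The case $t=e+1$.} Here $y=z$, $Y=Y_1$ and $m_*=m_2$. By \eqref{e:flux},
\[
\tau z'=z-\lambda\alpha(\Pi)x_e+2Y_1+O(r^3U+\tau\varepsilon').
\]
We substitute \eqref{e:end} and use $\omega_{j-1}\le C\tau\varepsilon'$:
\begin{equation}\label{e:key}
\tau z'=\bigl(1-\lambda\alpha(\Pi)\beta\bigr)z+2(Y_1+Y_2)-x_{e-1}+O(r^3U+\tau\varepsilon').
\end{equation}
By the assumption of the lemma, the coefficient of $z$ is nonnegative. It is also $O(r^3)$, and $z\ge-U$ by (II). So the first term is at least $-O(r^3)U$.

The points counted in $U$ all lie in $\Pi_1,\dots,\Pi_{j-2}$. By \eqref{e:bal} and (III) at the index $j-2$, their negative parts sum to $o(1)U$. (If $j=2$, then $U=0$.) Thus $Y_1+Y_2\ge(1-o(1))U$. Since $|x_{e-1}|\le U$, formula \eqref{e:key} gives
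\begin{equation}\label{e:key2}
z'\ge(1-o(1))\,U/\tau-C\varepsilon' .
\end{equation}
This proves (I).

If $|\Pi|=1$, then $x_t=z-rz'=z+O(r)M'$, and we put $\zeta:=0$.

If $|\Pi|\ge2$, then \eqref{e:key2} and \eqref{e:zb} give $|\Pi|U=O(r^2)M'$. Hence $x_e=z+O(r)M'$ by \eqref{e:end}. By \eqref{e:blk} and \eqref{e:phi}, the restriction of $x$ to $\Pi$ is $z\delta_t+z'\delta_{e'}$, up to an error of $\ell^1$ norm $O(r)M'$. We put $\zeta:=|z'|$.

In both cases, up to errors $o(1)M'$,
\[
M'=M+|z|+\zeta,\qquad m_0'=m_2+|z|+\zeta,\qquad m_1'=m_0,\qquad z'\ge U+\zeta .
\]
Using $|z|\le(2+O(r))M$, (II) at the index $j-1$, and \eqref{e:elem}, we get, up to the same errors,
\begin{align*}
z'+m_0'&\ge m_1+|z|+\zeta\ge\tfrac3{13}M',\\
z'+m_1'&\ge M+\zeta\ge\tfrac13M',\\
m_0'+m_1'&\ge m_0+|z|+\zeta\ge\tfrac16M' .
\end{align*}
This proves (II).

\smallskip
(5) \emph{Proof of} (III). In each of the four cases above, the description of $x$ on $\Pi$, together with (I), shows that
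\[
\nu_j-\nu_{j-1}\le CrM_j,\qquad M_j-M_{j-1}\ge z_{j-1}-o(1)M_j .
\]
In each case we also have $z_{j-1}+z_j\ge0.3M_{j-1}-o(1)M_j$. Therefore $M_{i+1}\ge1.2M_{i-1}$ for all $i<j$. It follows that $\nu_j\le Cr\sum_{i\le j}M_i\le12CrM_j\le\sqrt r\,M_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:L}]
Sufficiency follows from Lemmas \ref{l:sign} and \ref{l:pos}. For necessity, let $P\in\PP$ and $S:=(-3P)\cup(1+3P)$. The off-diagonal blocks of $L_S$ are $-uv^\top$ and $-\lambda\delta_1\delta_0^\top$, where $u$ belongs to the left block and $v$ to the right one. By the Schur complement formula and Proposition~\ref{p:block}(iii),
\[
\det L_S=\det A_{-3P}\,\det A_{3P}\,\bigl(1-\lambda\alpha(P)^2\bigr).
\]
This is negative if $\alpha(P)>\alpha_0$.
\end{proof}

\section{Encoding linear systems}\label{s:code}

We use the following form of the undecidability of emptiness for probabilistic automata; see \cite{NH} and \cite[Theorem 1]{Rote}. \emph{No algorithm decides, given rational square matrices $M_0,M_1$ and rational vectors $u,v$, whether $v\cdot M_{i_k}\cdots M_{i_1}u\ge0$ for all $k\ge0$ and all $i_1,\dots,i_k\in\{0,1\}$.}

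A \emph{gated system} consists of rational matrices $F,H,E$ and rational vectors $x_0,v$. Its trajectories are the sequences
\[
x_{l+1}=Fx_l+Hy_l,\qquad y_l=\Delta_lEx_l\qquad(l\ge0),
\]
where the $\Delta_l$ are arbitrary diagonal matrices with entries $0$ and $1$. We say that the $k$th gate has input $(Ex_l)^k$ and output $y_l^k$, and that it is open if $\Delta_l(k,k)=1$. The system is \emph{positive} if $v\cdot x_l\ge0$ for all $l$ and all trajectories.

\begin{lemma}\label{l:gated}
No algorithm decides whether a gated system is positive.
\end{lemma}

\begin{proof}
Let $M_0,M_1,u,v$ be given. We use the supremum norm and put $R:=1+6(\|M_0\|+\|M_1\|)$. The state is $(x,e,\beta,p)$, with $e,\beta,p$ scalar. Initially $x=u$, $e=1+2\|u\|$, $p=0$, and $\beta$ is $0$ or $e$; this gives two systems. The gates have inputs $e$, $x^i+2\beta-e$ and $x^i-2\beta+e$, and we call their outputs $o$, $o_i$ and $o_i'$. Put $z^i:=o_i-\beta$ and $\pi:=\sum_i(x^i+e-o_i-o_i')$. The update is
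\[
x\mapsto M_0(x-z)+M_1z,\qquad e\mapsto Re,\qquad \beta\mapsto Ro,\qquad p\mapsto R(p+\pi).
\]
It preserves the relations $\beta\in\{0,e\}$ and $\|x\|\le e/2$, because $\|z\|\le5e/2$.

Of the two inputs with index $i$, one is $x^i+e\ge e/2$ and the other is $x^i-e\le-e/2$. If, for each $i$, exactly the gate with positive input is open, then $\pi=0$ and $x\mapsto M_{\beta/e}x$. Otherwise $\pi\ge e/2$, and $p\ge e/2$ at all later times. Take the test functional $v\cdot x+\|v\|_1p$. It is nonnegative after any step of the second kind. So both systems are positive if and only if all the numbers $v\cdot M_{i_k}\cdots M_{i_1}u$ are nonnegative.
\end{proof}

\begin{proposition}\label{p:code}
There is an algorithm which, given a gated system, produces a small rational sequence $G$ and a rational $\alpha_0$ with $|\alpha_0-1|\le r^3$ such that the system is positive if and only if $\alpha(P)\le\alpha_0$ for all $P\in\PP$.
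\end{proposition}

\begin{proof}
We attach to each trajectory a vector $W$ which solves $TW=\kappa\delta_0$ on a sparse set, apart from a test term, and whose total mass does not depend on the trajectory. We then compare $\alpha(P)$ with this mass.

Append the row $v$ to $E$ and a zero column to $H$. Let $d$ be the dimension and $q$ the new number of gates. The system is positive if and only if $y_l^q\ge0$ always. Dividing $F,H$ and $x_0$ by a large integer, we may assume that $\|x_l\|_1+\|Ex_l\|_1\le1/10$ along all trajectories.

Let $\theta\in(0,1/2]$ be a rational parameter, to be chosen last. Constants called \emph{effective} may depend on $r$ and on the system, can be computed from them, and do not depend on $\theta$.

\smallskip
(1) \emph{Cells.} We use cells numbered $0,\dots,m$, where $m=2d+q+5$. In order, they are: three clocks, a ballast cell, a first register of $d$ cells, $q$ gates, a second ballast cell, a second register of $d$ cells, and a flag. Let
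\[
p_0:=0,\qquad p_i:=100^i\quad(1\le i\le m),\qquad D:=100^{m+1}.
\]
In period $l\ge0$, cell $i$ occupies the positions $n=lD+p_i$, its \emph{head}, and $n+1$, its \emph{tail}. All other nonnegative positions are called \emph{free}.

Given a trajectory, define $w_n$ as follows. It vanishes outside the cells. At the tail of the $k$th gate in period $l$ it equals $y_l^k$, and at all other tails it is $0$. At a head $n$ it is determined by prescribing the \emph{content} $w_n+\theta w_{n+1}$ of the cell:
\begin{itemize}
\item the clocks, the gates and the flag have content $1$;
\item the first register has contents $\one+x_l$, and the second has contents $\one+x_{l+1}$;
\item a ballast cell $i$ has content $1-\sum_j\theta^{p_j-p_i}(c_j-1)$, where $j$ runs over the register following it and $c_j$ is the content of cell $j$.
\end{itemize}
At every head, $1/2\le w_n\le2$. Put $W_n:=\theta^nw_n$, and for a head $n$ put $Z_n:=\sum_{n'\ge n+2}W_{n'}$.

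A ballast cell and its register have total $W$-mass independent of the trajectory. Hence $\theta^{-n}Z_n$ is an affine function of $x_l$ for the first ballast cell and register, an affine function of $x_{l+1}$ for the second ones, and a constant for all other cells. These functions do not depend on $l$, and their coefficients are rational and $O(\theta^{99})$. We define
\[
\kappa:=1-bZ_0,\qquad \alpha_0:=(1+Z_0)/\kappa .
\]
Then $\sum_nW_n=\kappa\alpha_0$ for every trajectory.

\smallskip
(2) \emph{The equations at the cells.} We will take $G_k=\theta^kg_k$. Write $(g*w)_n=\sum_kg_kw_{n-k}$. For a head $n$,
\begin{equation}\label{e:TW}
\begin{aligned}
\theta^{-n}(TW)_n&=w_n+\theta w_{n+1}-b\theta^{-n}Z_n-(g*w)_n,\\
\theta^{-n-1}(TW)_{n+1}&=w_{n+1}-b\theta^{-n-1}Z_n-(g*w)_{n+1}.
\end{aligned}
\end{equation}
We choose $g$ so that, for every trajectory:
\begin{enumerate}
\item[(a)] $(TW)_0=\kappa$, and $(TW)_n=\theta^ny_l^q$ at the head of the flag in period $l$. At all other heads, and at all tails except those of closed gates, $(TW)_n=0$.
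\end{enumerate}

For cells $i\ne j$, let $k_{ij}\in(0,D)$ be the residue of $p_i-p_j$ modulo $D$. These are distinct multiples of $100$. We call the following lags \emph{reserved}: $1$, all $k_{ij}$ and $k_{ij}+1$, and $k_{ij}-1$ when $j$ is a gate. Set $g_k:=0$ for $k\ge D-1$. Then only reserved lags contribute to \eqref{e:TW}. Set $g_1:=-bZ_0/\theta$, which gives (a) at the tail of cell $0$.

The lags attached to the pair $(i,j)$ let cell $i$ read the most recent copy of cell $j$. If $j$ is not a gate, the numbers $g_{k_{ij}}$ and $g_{k_{ij}+1}$ add arbitrary multiples of its content to $g*w$ at the head and at the tail of $i$, respectively. If $j$ is a gate with output $y$, the choice
\[
(g_{k_{ij}-1},\,g_{k_{ij}},\,g_{k_{ij}+1})=(c+\theta c',\,c',\,0)
\]
adds $cy+c'$ at the head and $c'y$ at the tail. Every cell $i\ge1$ can also obtain arbitrary constants by reading cell $0$.

By \eqref{e:TW}, condition (a) prescribes the values of $g*w-g_1w_{\,\cdot-1}$ at each head and tail. The prescribed values can all be read in this way:
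\begin{itemize}
\item The head of cell $0$ needs $\kappa$ for $l\ge1$ and $0$ for $l=0$. This is $\kappa$ times the previous flag.
\item The other two clocks need constants.
\item The first ballast cell and register need affine functions of $x_l$. We have $x_l=x_0+\mathbf c-c_m(\one+x_0)$, where $\mathbf c$ and $c_m$ are the contents of the second register and the flag in period $l-1$. For $l=0$ they are absent, so $\mathbf c=0$ and $c_m=0$, and the formula still holds.
\item The gates need affine functions of $x_l$, which is read from the first register. For a tail we use the values that $w$ takes when the gate is open.
\item The remaining cells need affine functions of $x_{l+1}=Fx_l+Hy_l$ and $y_l^q$. These are read from the first register and the gates.
\end{itemize}
This defines rational values of $g$ at the reserved lags, the unused ones being $0$. The sum of their absolute values is bounded by an effective integer $R_0$. At all nonreserved lags $k\in[2,D-2]$ we put $g_k:=-R$, where $R:=4R_0+4$.

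\smallskip
(3) \emph{Free positions.} We claim that every free position $lD+n$, $2\le n\le D-1$, is at a nonreserved lag in $[2,D-2]$ from the head of one of the three clocks of period $l$.

The reserved lags below $p_2=10000$ are $1,100,101,9900,9901$. So if $n<p_2$, clock $0$ works unless $n\in\{9900,9901\}$, and then clock $1$ works.

Let $n\ge p_2+2$, and suppose that none of the clocks works. Then $n=h+\epsilon$, where $100$ divides $h$ and $|\epsilon|\le1$. For each $c\in\{0,1,2\}$ there are cells $i,j$, possibly equal, with $h\equiv p_c+p_i-p_j\pmod D$. By uniqueness of expansions in base $100$, these three expressions coincide as formal combinations of $p_0,\dots,p_m$. Unless such a combination reduces to a single term $p_i$, it has at most two terms with positive coefficient, and $p_c$ is one of them. This cannot hold for three values of $c$. So $h\equiv p_i$ for some $i$, and $\epsilon=-1$ because the position is free. For a clock $c\ne i$ the lag is then $k_{ic}-1$, which is not reserved. This contradiction proves the claim.

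The vector $w$ can be negative only at the tails of gates, and the absolute values there sum to at most $1/10$ in each period. So at a free position $n$,
\[
(g*w)_n\le-R+R/5+2R_0\le-3 .
\]
Since $\theta^{-n}(TW)_n=-(g*w)_n+O(b\theta)$ there, we obtain for small $\theta$:
\begin{enumerate}
\item[(b)] $(TW)_n\ge\theta^n$ at every free position.
\end{enumerate}
Also, $|W_n|$ and $|(TW)_n|$ are at most $R_1\theta^n$ for all $n\ge0$, with $R_1$ effective.

\smallskip
(4) \emph{Comparison with $\alpha(P)$.} Let $P\in\PP$ and $T_P^\top a=\one$, so that $\ta_n=a_n$ on $P$. By the definition of $\ta$, we have $\sum_{n\in P}a_nT(n,n')=1$ for $n'\in P$, and this sum equals $1-\ta_{n'}$ for $n'\notin P$. Multiplying by $W_{n'}$ and summing, we get
\begin{equation}\label{e:dual}
\kappa\bigl(\alpha_0-\alpha(P)\bigr)=\sum_{n\in P}\ta_n(TW-\kappa\delta_0)_n+\sum_{n\notin P}\ta_nW_n .
\end{equation}
By \eqref{e:ta} and Lemma~\ref{l:B}, for $n\ge0$,
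\begin{equation}\label{e:tab}
|\ta_n|\le2bB_{n-1},\qquad\text{and}\qquad \ta_n\ge B_{n-1}\quad\text{if }B_{n-1}\le3B_{n-2}.
\end{equation}

Use the trajectory in which a gate is open exactly when its tail belongs to $P$. Call a position a \emph{defect} if it is a head outside $P$ or a free position in $P$. By (a), the only nonzero terms in \eqref{e:dual} come from defects and from flag heads in $P$. The latter terms equal $\ta_n\theta^ny_l^q$.

Since $P$ is finite, there is a first defect $n_*\ge2$. We claim that $\ta_n\ge B_{n-1}$ for $n=n_*$ and for every head $n$ with $0<n<n_*$. If $n-1\notin P$, this follows from \eqref{e:tab}. Otherwise $n=n_*$ is free, $n-1$ is a tail, $n-2\in P$ and $n-3\notin P$. Then \eqref{e:rec} and Lemma~\ref{l:B} give
\[
B_{n-1}\le(b+2)B_{n-4}\le3B_{n-2},
\]
and \eqref{e:tab} applies again.

Suppose that the system is positive. Then the terms of \eqref{e:dual} with $n<n_*$ are nonnegative. The term with $n=n_*$ is at least $\frac12\theta^{n_*}B_{n_*-1}$, by (b) or because $w_{n_*}\ge1/2$. By Lemma~\ref{l:B}(ii), the later terms have absolute sum at most
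\[
2bR_1\,\theta^{n_*}B_{n_*-1}\sum_{k\ge1}(5b\theta)^k .
\]
For small $\theta$ this is less than $\frac12\theta^{n_*}B_{n_*-1}$. Hence $\alpha(P)\le\alpha_0$.

Suppose that the system is not positive. Take a trajectory with $y_l^q<0$ for some $l$. We may close the $q$th gate in all other periods, since this does not change the states. For $k>l$, let $P$ consist of all heads, and all tails of open gates, in the periods $0,\dots,k-1$. The flag head $n$ of period $l$ contributes at most $\frac12\theta^ny_l^q$ to \eqref{e:dual}, because $\ta_n\ge B_{n-1}\ge1/2$. All other nonzero terms have index at least $kD$. Their absolute sum is at most $2bR_1\sum_{n'\ge kD}(5b\theta)^{n'}$, which tends to $0$. Hence $\alpha(P)>\alpha_0$ for large $k$.

It remains to fix $\theta$. The smallness of $G$, the bound $|\alpha_0-1|\le r^3$, and the requirements made in (3) and (4) all hold once $\theta$ is below an effective positive constant.
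\end{proof}

\section{Kernels with equal principal minors}\label{s:loewy}

Loewy's theorem states the following. \emph{If two kernels $K,K'$ on a finite set have the same principal minors and $K$ is prime, then $K'$ is gauge equivalent to $K$ or to $K^\top$.} See \cite{Loewy}, and \cite{HL} for sets with at most three points. Finite restrictions of a prime kernel need not be prime, so the passage to infinite sets requires an argument. The device of adding a generic diagonal matrix is taken from \cite{HL,Loewy}.

\begin{proposition}\label{p:loewy}
Loewy's theorem holds for complex kernels on an arbitrary set $X$.
\end{proposition}

\begin{proof}
Write $K'\approx K$ on $E$ if all cyclic products $K(x_1,x_2)\cdots K(x_n,x_1)$ with $x_i\in E$ are the same for both kernels. If $K$ is irreducible and $K'\approx K$ on $X$, then the kernels are gauge equivalent. Indeed, fix a base point and let $h(x)$ be the ratio of the $K$-weight to the $K'$-weight of a walk from the base point to $x$ with nonzero $K$-weight. Closing the walk shows that $h$ is well defined, nonzero, and satisfies $K'(x,y)=h(x)K(x,y)/h(y)$. So it suffices to prove that, on each finite $E\subset X$,
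\begin{equation}\label{e:alt}
K'\approx K\quad\text{or}\quad K'\approx K^\top .
\end{equation}

Fix distinct $a,a',b,b'\in E$. The sets $A\subset X$ containing $a,a'$ and omitting $b,b'$ form a compact subset of $\{0,1\}^X$. For each of them, $K$ has a nonzero $2\times2$ minor in $A\times A^c$ or in $A^c\times A$. By compactness, finitely many minors serve for all $A$. Adding finitely many closed walks, we find a finite set $F\supset E$ with the following property:
\begin{itemize}
\item[$(*)$] $K_F$ is irreducible, and every cut of $K_F$ has a side with at most one point of $E$.
\end{itemize}

We show by induction on $|F|$ that \eqref{e:alt} holds for any two kernels on $F$ with equal principal minors, the first of which satisfies $(*)$. If there is no cut, this is Loewy's theorem. Otherwise, take a cut $F=A\sqcup B$ and a point $a\in A$ with $A\cap E\subset\{a\}$. Put $U:=A\setminus\{a\}$ and $F':=B\cup\{a\}$. For a diagonal matrix $D$ on $U$ with large entries, let
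\[
K^D:=K_{F'}-K_{F'\times U}(D+K_U)^{-1}K_{U\times F'},
\]
and define $K'^D$ in the same way. These two Schur complements have equal principal minors.

Write $K(x,y)=\mu(x)\beta(y)$ on $A\times B$ and $K(x,y)=\beta'(x)\mu'(y)$ on $B\times A$. For $x,y\in B$,
\[
K^D(a,y)=c\beta(y),\qquad K^D(x,a)=c'\beta'(x),\qquad K^D(x,y)=K(x,y)-c''\beta'(x)\beta(y),
\]
where $c,c',c''$ are rational functions of $D$. Expand $c$ in the entries of $D^{-1}$. A shortest walk in $A$ from $a$ to the support of $\mu$ contributes a monomial which no other walk produces. So $c\ne0$ for generic $D$, and similarly $c'\ne0$.

For such $D$, take any partition $F'=A'\sqcup B'$ with $a\in A'$. Row operations show that $K^D$ on $A'\times B'$ has the same rank as $K$ on $(A'\cup U)\times B'$. Column operations give the same for the opposite block. Hence $K^D$ satisfies $(*)$, and by induction \eqref{e:alt} holds for $K^D$ and $K'^D$. Letting the entries of $D$ tend to infinity through generic values, we get \eqref{e:alt} for $K$ and $K'$.
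\end{proof}

\section{Main results}\label{s:main}

By a \emph{rational symbol} we mean a quotient of two polynomials with integer coefficients which has no poles on the unit circle.

\begin{theorem}\label{t:main}
There is no algorithm which decides, given a rational symbol $f$, whether $K_f(x,y)=\hat f(x-y)$ is the correlation kernel of a point process on $\Z$. This remains true for symbols with $\sup|f|<1/3$ on the unit circle.
\end{theorem}

\begin{proof}
Given a gated system, construct $G$ and $\alpha_0$ by Proposition~\ref{p:code}, and define $L$ by \eqref{e:L}. By Propositions \ref{p:L} and \ref{p:code}, the system is positive if and only if all principal minors of $L$ are nonnegative. The same is true for the Toeplitz matrix $\Lambda(s,t):=\frac1{20}2^{t-s}L(s,t)$, whose symbol is
\[
\varphi(\zeta)=\frac1{20}\Bigl(1-\frac{2}{\zeta-2r}+\frac{8\chi_3}{\zeta^{3}}+\frac{64\chi_6}{\zeta^{6}}-\frac{\lambda\zeta}2+\frac{4\zeta^2}{8-\zeta^3}-\sum_{k\ge1}G_k\Bigl(\frac{b\zeta}2\Bigr)^{3k}\Bigr).
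\]
On the unit circle, $|\varphi|<1/4$. So $f:=\varphi/(1+\varphi)$ is a rational symbol with $|f|<1/3$, and it is computable from the system. As an operator on $\ell^2(\Z)$, $K:=K_f$ equals $\Lambda(1+\Lambda)^{-1}$. By Lemma~\ref{l:gated}, it remains to show that $K$ is admissible if and only if all principal minors of $\Lambda$ are nonnegative. This is the usual relation between correlation kernels and $L$-ensembles; see \cite{Bor}.

Suppose that the minors are nonnegative. For a finite interval $I$, the weights $\det\Lambda_S/\det(1+\Lambda_I)$, $S\subset I$, define a determinantal process with kernel $\Lambda_I(1+\Lambda_I)^{-1}$. Since $\|\Lambda\|<1$, these kernels converge entrywise to $K$ as $I\uparrow\Z$. Any weak limit point of the processes has kernel $K$.

Conversely, let $\gamma$ be a random configuration with kernel $K$. For $S\subset I$,
\[
\operatorname{Prob}(\gamma\cap I=S)=\det(1-K_I)\,\det\bigl(K_I(1-K_I)^{-1}\bigr)_S .
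\]
The first factor is positive, because $K$ is real and $\|K\|<1$. The second tends to $\det\Lambda_S$ as $I\uparrow\Z$. Hence $\det\Lambda_S\ge0$.
\end{proof}

\begin{corollary}
Consider any recursively axiomatized theory which can express the admissibility of $K_f$ and proves only true statements of this form. Then there is a rational symbol $f$ for which $K_f$ is admissible, but the theory does not prove it.
\end{corollary}

\begin{proof}
The kernel $K_f$ fails to be admissible exactly when one of the cylinder probabilities it prescribes is negative. These are computable real numbers, so failure can be detected by a search. If admissibility were always provable, a simultaneous search for a proof would give an algorithm, contrary to Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
The obstruction is also present in the continuum. Fix a real function $\psi\in C_0^\infty(0,1)$ with $\int\psi^2=1$, and consider the smooth periodic kernel
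\[
K_f(\lfloor x\rfloor,\lfloor y\rfloor)\,\psi(x-\lfloor x\rfloor)\,\psi(y-\lfloor y\rfloor)
\]
on $\R$ with Lebesgue measure. It is admissible if and only if $K_f$ is. In one direction, displace the points of the lattice process independently with density $\psi^2$. In the other, each interval $[n,n+1)$ contains at most one point, and the occupied intervals form a process with kernel $K_f$.
\end{remark}

We now turn to kernels which cannot be made real.

\begin{theorem}\label{t:complex}
Let $K$ be a continuous prime kernel on $X$ with $K(x,x)\ne0$ for all $x$. Assume that $K$ is not gauge equivalent to a real kernel. Then $K$ is admissible if and only if there exist a continuous function $g>0$ and a splitting $X=X_1\sqcup X_2$ into open sets, one of which may be empty, such that
\[
K'(x,y):=g(x)K(x,y)/g(y)
\]
is the $J$-Hermitian kernel of a bounded operator and $0\le\widehat{K'}\le1$.
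\end{theorem}

\begin{proof}
Suppose that $g$ and the splitting exist. Then the diagonal blocks of $K'$ are nonnegative. By continuity and Mercer's theorem, all assumptions of Theorem~\ref{t:lyt} hold. So $K'$ is admissible, and hence so is $K$.

Suppose that $K$ is admissible. By continuity and our assumption on $m$, all its principal minors are nonnegative. In particular, $\overline K$ and $K$ have the same principal minors. By Proposition~\ref{p:loewy}, $\overline K$ is gauge equivalent to $K$ or to $K^\top$.

In the first case, $\overline{K(x,y)}=h(x)K(x,y)/h(y)$. Irreducibility forces $|h|$ to be constant, say equal to $1$. For any choice of square roots, $\sqrt{h(x)}K(x,y)/\sqrt{h(y)}$ is then real, which we have excluded.

So there is a nowhere vanishing $h$ with
\[
\overline{K(y,x)}=h(x)K(x,y)/h(y).
\]
Applying this identity twice and using irreducibility, we see that $h/\overline h$ is constant. We may therefore take $h$ real. Since $K$ does not vanish near the diagonal, the identity also shows that $h$ is continuous. Put $g:=|h|^{1/2}$, $X_1:=\{h>0\}$ and $X_2:=\{h<0\}$. Then $K'$ is continuous and $J$-Hermitian. On each $X_i$ it is Hermitian with nonnegative principal minors, hence nonnegative definite.

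Let $\Delta$ be the closure of a relatively compact open set. By Mercer's theorem, Theorem~\ref{t:lyt} applies to $K'_\Delta$ on the space $\Delta$, and gives $0\le\widehat{K'_\Delta}\le1$. In particular, $\|K'_\Delta\|\le2$. Exhausting $X$ by such sets, we conclude that $K'$ is bounded and $0\le\widehat{K'}\le1$.
\end{proof}

\begin{corollary}
Let $X$ be a connected open subset of $\R^d$, $d\ge2$. Consider a determinantal process on $X$ with a continuous kernel $K$, such that $k^{(1)}(x)>0$ for all $x$ and $k^{(2)}(x,y)>0$ for all $x\ne y$. Then $K$ is gauge equivalent either to a real kernel or to the Hermitian kernel of an operator $0\le K'\le1$.
\end{corollary}

\begin{proof}
Let $X=A\sqcup B$ with $A,B$ nonempty. The closures of $A$ and $B$ have a common point $x$. If $K=0$ on $A\times B$, then $K(x,x)=0$. So $K$ is irreducible.

If $|A|,|B|\ge2$, the closures have two common points $x\ne y$, because $X$ stays connected after a point is removed. If $K$ had rank at most one on $A\times B$, we would get $k^{(2)}(x,y)=0$. So $K$ is prime. Now apply Theorem~\ref{t:complex}; by connectedness, one of $X_1,X_2$ is empty.
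\end{proof}

\begin{remark}
The symbols in Theorem~\ref{t:main} have poles away from the origin. We do not know whether admissibility is decidable for trigonometric polynomials. The theorem also does not cover translation-invariant kernels on $\R$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} B. Baeumer and C. Kresin, Undecidability of stationarity for signed ReLU Hawkes processes, arXiv:2612.04766.

\bibitem{BT} V. D. Blondel and J. N. Tsitsiklis, The boundedness of all products of a pair of matrices is undecidable, \emph{Systems Control Lett.} \textbf{41} (2000), 135--140.

\bibitem{Bor} A. Borodin, Determinantal point processes, in \emph{The Oxford Handbook of Random Matrix Theory}, Oxford Univ. Press, 2011; arXiv:0911.1153.

\bibitem{BDF} A. Borodin, P. Diaconis and J. Fulman, On adding a list of numbers (and other one-dependent determinantal processes), \emph{Bull. Amer. Math. Soc.} \textbf{47} (2010), 639--670.

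\bibitem{BO} A. Borodin and G. Olshanski, Distributions on partitions, point processes, and the hypergeometric kernel, \emph{Comm. Math. Phys.} \textbf{211} (2000), 335--358.

\bibitem{CGGR} A. Chatterjee, S. Ghosh, R. Gurjar and R. Raj, Characterizing and testing principal minor equivalence of matrices, arXiv:2410.01961.

\bibitem{Coxson} G. E. Coxson, The $P$-matrix problem is co-NP-complete, \emph{Math. Programming} \textbf{64} (1994), 173--178.

\bibitem{HL} D. J. Hartfiel and R. Loewy, On matrices having equal corresponding principal minors, \emph{Linear Algebra Appl.} \textbf{58} (1984), 147--167.

\bibitem{KGE} M. Kliesch, D. Gross and J. Eisert, Matrix-product operators and states: NP-hardness and undecidability, \emph{Phys. Rev. Lett.} \textbf{113} (2014), 160503.

\bibitem{Loewy} R. Loewy, Principal minors and diagonal similarity of matrices, \emph{Linear Algebra Appl.} \textbf{78} (1986), 23--64.

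\bibitem{LS} R. Lyons and J. E. Steif, Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination, \emph{Duke Math. J.} \textbf{120} (2003), 515--575.

\bibitem{Lyt} E. Lytvynov, Determinantal point processes with $J$-Hermitian correlation kernels, \emph{Ann. Probab.} \textbf{41} (2013), 2513--2543.

\bibitem{Macchi} O. Macchi, The coincidence approach to stochastic point processes, \emph{Adv. in Appl. Probab.} \textbf{7} (1975), 83--122.

\bibitem{Man} H. S. Mantelos, Determinantally equivalent nonzero functions, arXiv:2302.02471; A structural characterization of determinantally equivalent functions, arXiv:2604.03934.

\bibitem{NH} M. Nasu and N. Honda, Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata, \emph{Information and Control} \textbf{15} (1969), 250--273.

\bibitem{Poinas} A. Poinas, On determinantal point processes with nonsymmetric kernels, arXiv:2406.03360.

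\bibitem{Rote} G. Rote, Probabilistic finite automaton emptiness is undecidable, arXiv:2405.03035.

\bibitem{ST} T. Shirai and Y. Takahashi, Random point fields associated with certain Fredholm determinants. I, \emph{J. Funct. Anal.} \textbf{205} (2003), 414--463.

\bibitem{Sosh} A. Soshnikov, Determinantal random point fields, \emph{Russian Math. Surveys} \textbf{55} (2000), 923--975.

\bibitem{Stevens} M. Stevens, Equivalent symmetric kernels of determinantal point processes, \emph{Random Matrices Theory Appl.} \textbf{10} (2021), 2150027.

\end{thebibliography}

\end{document}
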